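# Crossing numbers of sparse Erdős–Rényi and random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a law of large numbers for the crossing number of sparse random graphs. For every $c>0$, the crossing number of $G(n,c/n)$ divided by $n^2$ converges to a constant $\kappa(c)$. The same holds for random $d$-regular graphs, for every $d\ge3$. The main geometric step shows that the crossing number of a graph with $m$ edges and no very large degrees is determined, up to $O(m^2/\sqrt K)$, by its quotients on $K$ vertices. The random set of quotients converges in Hausdorff distance to a set defined by entropy constraints, which gives a variational formula for the limit. We also show that $\kappa(1+\varepsilon)$ is asymptotic to $\frac{16}{9}\varepsilon^6$ times the constant for cubic graphs.

## 1 Introduction

The crossing number $\operatorname{cr}(G)$ is the least number of crossings in a drawing of $G$ in the plane. A graph with $m$ edges has $\operatorname{cr}(G)\le\binom m2$. Sparse random graphs attain this bound up to a constant factor, as has been observed in two settings.

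*Circuit layout.* Let $b(G)$ be the least number of edges between two complementary sets, each containing at least a third of the vertices. Leighton's layout bound [18], in the form proved in [20], states that
$$b(G)^2\lesssim \operatorname{cr}(G)+\sum_v\deg(v)^2. \tag{1.1}$$
For $d\ge3$, the uniform random $d$-regular graph $G_{n,d}$ is an expander with high probability [5]. Its crossing number is therefore of order $n^2$.

*The evolution of random graphs.* Pach and Tóth [21] showed that $\operatorname{cr}(G(n,p))$ is quadratic in the number of edges once the average degree is a large constant. Spencer and Tóth [24] studied the ratio of the expected crossing number to the squared expected number of edges. They showed that it increases with $p$, and that it stays bounded away from zero when $p=c/n$ with $c>1$.

These results fix the order of magnitude. To our knowledge, convergence of $\operatorname{cr}/n^2$ was not known for any $c>1$ or any $d\ge3$.

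There are two difficulties. The first is that drawings have unbounded topological complexity. For dense graphs, Solé-Pi [23] showed that the crossing number can be estimated from a bounded partition, following work of Fox, Pach and Suk [12] on straight-line drawings. Their errors are $o(n^4)$, which gives no information when there are $O(n)$ edges. The second difficulty is that the interpolation method [4] needs a convexity property. This property already fails for minimum bisection [13], to which the crossing number is tied by (1.1).

Our contributions are the following.

- We prove that $\operatorname{cr}/n^2$ converges for $G(n,c/n)$ and for $G_{n,d}$, for all $c>0$ and $d\ge3$ (Theorem 1).
- We prove a deterministic approximation of the crossing number by quotients of bounded size, with an error measured in the number of edges (Theorem 2).
- We determine the first-order behavior of the limit at the phase transition (Corollary 1).

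As a tool, we need the Hausdorff convergence of the random set of quotients (Theorem 3). It belongs to the convergence conjectures discussed in [2, 6, 14]. We claim no priority for it, but we include a complete proof because we have no published one to cite.

Section 2 states the results. Section 3 outlines the method and gives the application, and Section 4 contains remarks. The remaining sections contain the proofs.

**Notation.** We write $[K]=\{1,\dots,K\}$, and $A\lesssim B$ means $A\le CB$ for an absolute constant $C$. Graphs may have loops and multiple edges. Matrices carry the entrywise $\ell^1$ distance, and $d_{\rm H}$ is the associated Hausdorff distance. Shannon entropy and mutual information are denoted by $H$ and $I$.

## 2 Main results

### 2.1 The first-order limit

**Theorem 1.** *For every $c>0$ and every $d\ge3$ there are constants $\kappa(c)$ and $\kappa_d^{\rm reg}$ such that*
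$$\frac{\operatorname{cr}(G(n,c/n))}{n^2}\to\kappa(c),\qquad \frac{\operatorname{cr}(G_{n,d})}{n^2}\to\kappa^{\rm reg}_d$$
*in probability and in $L^1$. In the second limit, $nd$ is even.*

We derive Theorem 1 from two statements about quotients.

### 2.2 Approximation by quotients

For a labeling $x:V(G)\to[K]$, let $A(G,x)_{ab}$ be the number of oriented edges from label $a$ to label $b$. Every edge, including a loop, has two orientations. The sum of row $a$ is the *volume* of class $a$, that is, its total degree.

Let $A$ be a symmetric nonnegative $K\times K$ matrix. In a drawing of the complete graph on $[K]$, give a crossing of the edges $ab$ and $a'b'$ the weight $A_{ab}A_{a'b'}$. Let $\operatorname{cr}(A)$ be the least total weight of a drawing, and put
$$\Psi_K(A):=\operatorname{cr}(A)+\sum_a\Big(\sum_bA_{ab}\Big)^2.$$
By Dickson's lemma, only finitely many vectors of pairwise crossing counts are minimal. Hence $\Psi_K$ is the minimum of finitely many quadratic forms. In particular, it is continuous and homogeneous of degree two.

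**Theorem 2.** *There is an absolute constant $C$ such that, for every $K\geq1$ and every graph $G$ with $m\ge2$ edges and maximum degree $\Delta$,*
$$\operatorname{cr}(G)\le\min_{x:V(G)\to[K]}\Psi_K(A(G,x))\le\operatorname{cr}(G)+C\Big(\frac{m^2}{\sqrt K}+m\Delta\log m\Big).$$

### 2.3 The limiting set of quotients

For a graph $G$ on $n$ vertices, put
$$\mathcal C_K(G):=\{A(G,x)/n:\ x:V(G)\to[K]\}.$$
To describe its limit, fix $d\ge3$ and $0<c\le d$. Let $\Gamma=\langle\tau_1,\dots,\tau_d\mid\tau_j^2=1\rangle$, with identity $o$. The edges $\{g,g\tau_j\}$ make $\Gamma$ a $d$-regular tree.

A *process* is a random field $Z=(Z_g)_{g\in\Gamma}$ whose law is invariant under left translations. Processes that appear together are always jointly invariant. We call $Z$ *discrete* if it is countably valued and $H(Z_o)<\infty$. For such $Z$ and a $\sigma$-field $\mathcal A$, define
$$F(Z\mid\mathcal A):=\frac12\sum_{j=1}^dH(Z_o,Z_{\tau_j}\mid\mathcal A)-(d-1)H(Z_o\mid\mathcal A).$$
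Conditioning on a process means conditioning on the whole field, and $F(Z)$ is the unconditional version.

Let $\omega_g\in\{0,1\}^d$ be i.i.d. *marks* whose coordinates are independent Bernoulli$(\sqrt{c/d})$ variables. The edge $\{g,g\tau_j\}$ is *open* if $\omega_g(j)=\omega_{g\tau_j}(j)=1$. Let $\mathcal M$ be the set of laws of processes $\sigma=(\omega,x)$, with $x_g\in[K]$, such that
$$F(X\mid\sigma)\le F(\omega,X)-H(\omega_o)\quad\text{for every finite-valued process }X\text{ coupled with }\sigma. \tag{2.1}$$
Set
$$Q(\sigma)_{ab}:=\sum_{j=1}^d\mathbb P\big(\{o,\tau_j\}\text{ is open},\ x_o=a,\ x_{\tau_j}=b\big),$$
and let $\mathcal K_K(d,c)$ be the closure of $\{Q(\sigma):\sigma\in\mathcal M\}$.

**Theorem 3.** *Fix $K\ge1$. The following statements hold.*

1. *$d_{\rm H}(\mathcal C_K(G_{n,d}),\mathcal K_K(d,d))\to0$ in probability. The same is true for the $d$-regular configuration model.*
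2. *As $d\to\infty$, $\mathcal K_K(d,c)$ converges to a compact set $\mathcal K_K(c)$, and $d_{\rm H}(\mathcal C_K(G(n,c/n)),\mathcal K_K(c))\to0$ in probability.*

We now deduce Theorem 1. Let $G_n=G(n,c/n)$ and $\gamma_K=\min_{\mathcal K_K(c)}\Psi_K$. By Theorem 3 and continuity, $\min_{\mathcal C_K(G_n)}\Psi_K\to\gamma_K$ in probability. With high probability $m\le cn$ and $\Delta\le\log n$, so Theorem 2 gives
$$\gamma_K-\frac{Cc^2}{\sqrt K}-o_{\mathbb P}(1)\le\frac{\operatorname{cr}(G_n)}{n^2}\le\gamma_K+o_{\mathbb P}(1).$$
This holds for every $K$. Thus $(\gamma_K)$ is a Cauchy sequence, and $\operatorname{cr}(G_n)/n^2$ converges in probability to
$$\kappa(c)=\lim_{K\to\infty}\ \min_{Q\in\mathcal K_K(c)}\Psi_K(Q). \tag{2.2}$$
The bound $\operatorname{cr}(G_n)\le m^2$ gives uniform integrability. The regular case is identical, with $\mathcal K_K(d,d)$ in place of $\mathcal K_K(c)$.

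## 3 Proof technique and an application

### 3.1 Proof technique

To prove Theorem 2, we merge vertices one pair at a time. When $t$ classes remain, we find two classes of volume $O(m/t)$ that can be joined by an arc with $O(m/\sqrt t+\Delta)$ crossings. Apart from the degree term, merging them costs $O(m^2t^{-3/2})$, which is summable in $t$. Repeated use of a short pair is the idea behind the spanning paths of Chazelle and Welzl [9]. Here the short pair comes from a pigeonhole argument on pieces of edges.

For Theorem 3, we show that every attainable process satisfies (2.1), and that (2.1) makes the second-moment method succeed. Typical processes and their first-moment inequality are due to Backhausz and Szegedy [3]. The second-moment criterion is that of Backhausz, Bordenave and Szegedy [2], and the calculus of $F$ is Bowen's [7, 8].

To obtain (2.1), we reveal a process in the order of a random height function. Entropy bounds from random orders go back to Kieffer [16]; see also [1, 22]. The moving front is modeled on spatial coupling in coding theory [17]. Passing from an entropy-constrained Hausdorff limit to an extremal value is a scheme also used in [11] for principal minors.

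### 3.2 An application to the phase transition

Just above the critical point, the kernel of the giant component is almost a random cubic graph. This links the two constants in Theorem 1.

**Corollary 1.** *We have $\kappa_3^{\rm reg}>0$ and*
$$\lim_{\varepsilon\downarrow0}\frac{\kappa(1+\varepsilon)}{\varepsilon^6}=\frac{16}{9}\,\kappa_3^{\rm reg}.$$

Since $\kappa$ is nondecreasing, this also recovers the fact that $\kappa(c)>0$ exactly when $c>1$.

## 4 Discussion and remarks

- Truncating (2.2) at level $K$ gives an error $O(c^2/\sqrt K)$. However, we have no closed form for $\kappa(c)$ when $c>1$, and the proof gives no rate of convergence in $n$.
- Spencer and Tóth also consider the rectilinear and pairwise crossing numbers. Our proof does not cover them. Merging bends edges, and the pigeonhole step needs any two edges to cross at most once.

## 5 Proof of Theorem 2

For a labeling $x$, let $G/x$ be obtained by identifying the vertices of each class and deleting loops. Then $\operatorname{cr}(G/x)=\operatorname{cr}(A(G,x))$. Indeed, a family of parallel edges can be redrawn alongside the member having the fewest crossings with edges outside the family.

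*Proof of the first inequality.* Take an optimal drawing of $G/x$ and a small disk around each vertex. Place the vertices of the corresponding class inside the disk, in general position. Inside the disk, use segments to complete the entering edges and to draw the edges within the class. Parallel edges are drawn side by side, and loops are drawn small. A class of volume $w$ creates at most $\binom w2$ crossings. Hence $\operatorname{cr}(G)\le\Psi_K(A(G,x))$.

*Proof of the second inequality.* Discard isolated vertices, and start from the partition into at most $2m$ singletons. While the number $t$ of classes exceeds $K$, we merge two *light* classes, meaning classes of volume at most $8m/t$. Consequently, when $t$ classes remain, each has volume at most
$$\Delta_t:=\max(\Delta,16m/t).$$
The total volume is $2m$, so fewer than $t/4$ classes are not light.

*Step 1: Finding a short path.* Let $G_t$ be the current quotient. If a light vertex is isolated in $G_t$, merge it with another light vertex at no cost.

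Otherwise take an optimal drawing of $G_t$. As usual, no three edges pass through one crossing, and any two edges cross at most once. Put $\ell=\lceil4m/\sqrt t\,\rceil\le 5m/\sqrt t$. We claim that two distinct light vertices are joined by a simple curve, contained in the drawing, that passes through at most $3\ell$ crossings and at most one other vertex.

For each light vertex $u$, choose an incident edge $e_u$. Call it *short* if it has fewer than $\ell$ crossings. The claim holds if some short $e_u$ leads to a light vertex. It also holds if two short edges $e_u,e_v$ lead to the same vertex that is not light.

In the remaining case, fewer than $t/4$ light vertices have a short edge $e_u$. So more than $t/2$ light vertices $u$ have at least $\ell$ crossings on $e_u$. For each of them, let $\alpha_u$ be an initial arc of $e_u$ that starts at $u$, stops before the other endpoint, and contains exactly $\ell$ crossings.

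Cut every edge into as few *pieces* as possible, each containing at most $\ell$ crossings. There are at most $m^2/2$ crossings, so the number of pieces is at most
$$m+\frac{m^2}{\ell}\le m+\frac{m\sqrt t}4<2m\sqrt t\le\frac{t\ell}2.$$
Each $\alpha_u$ is crossed by $\ell$ different edges, and hence by $\ell$ different pieces. Therefore some piece $\beta$ crosses both $\alpha_u$ and $\alpha_v$, for some $u\ne v$. The union of $\alpha_u$, $\alpha_v$ and the part of $\beta$ between them contains the required curve.

*Step 2: Merging.* Push the curve slightly to one side, keeping its endpoints $u$ and $v$. The resulting arc $\gamma$ meets the drawing at most twice near each crossing, and at most $\Delta_t$ times near the intermediate vertex, if there is one.

Cut the edges at $u$ on a small circle around $u$, and extend them side by side along $\gamma$ to $v$. Delete loops and remove self-crossings. This draws the next quotient, and
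$$\operatorname{cr}(G_{t-1})-\operatorname{cr}(G_t)\le\frac{8m}t(6\ell+\Delta_t)\lesssim\frac{m^2}{t^{3/2}}+\frac{m\Delta}t.$$
The sum over $K<t\le2m$ is $O(m^2/\sqrt K+m\Delta\log m)$. The squared volumes of the final classes sum to at most $2m\Delta_K$, which satisfies the same bound. $\square$

## 6 Proof of Theorem 3

### 6.1 The matching model

Let $n$ be even, and let $\pi_1,\dots,\pi_d$ be independent uniform perfect matchings of $[n]$. Give the vertices i.i.d. marks as in Section 2.3. Let $G_{n,d,c}$ consist of the open edges $\{v,\pi_j(v)\}$. Thus every matching edge is kept independently with probability $c/d$.

Write $\mathcal C_n=\mathcal C_K(G_{n,d,c})$ and $\mathcal K=\mathcal K_K(d,c)$. We first prove that, in probability,
$$\sup_{Q\in\mathcal C_n}\operatorname{dist}(Q,\mathcal K)\to0 \tag{6.1}$$
and
$$\sup_{Q\in\mathcal K}\operatorname{dist}(Q,\mathcal C_n)\to0. \tag{6.2}$$

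The group $\Gamma$ acts on $[n]$ on the right by $v\tau_j=\pi_j(v)$. Let $z$ be a labeling of $[n]$ with values in a compact metric space. Its *empirical law* is the law of $(\omega_{vg},z_{vg})_{g\in\Gamma}$ for a uniform vertex $v$. A process $(\omega,Z)$ is *typical* if every weak neighborhood $\mathcal U$ of its law satisfies
$$\limsup_{n\to\infty}\ \mathbb P(\text{some labeling has its empirical law in }\mathcal U)>0.$$

For a discrete process, put $Z^r_g=(Z_{gg'})_{|g'|\le r}$ and $f(Z)=\inf_rF(Z^r)$. An *edge law* $p=(p_1,\dots,p_d)$ consists of symmetric distributions on pairs of letters, all with the same marginal. The edge law of $Z$ lists the laws of $(Z_o,Z_{\tau_j})$. It determines $F(Z)$, so we also write $F(p)$. Every edge law belongs to a tree-indexed Markov process.

**Proposition 1.** *Every typical process $\sigma=(\omega,x)$ with $x_g\in[K]$ satisfies (2.1).*

The proof is given in Section 7.

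*Proof of (6.1).* The map $Q$ is continuous on invariant laws, and it sends the empirical law of $x$ to $A(G_{n,d,c},x)/n$. Fix $\varepsilon>0$. The invariant laws with $\operatorname{dist}(Q,\mathcal K)\ge\varepsilon$ form a compact set. By Proposition 1 and Lemma 3(a), none of them is typical. The set is therefore covered by finitely many neighborhoods, each of which contains an empirical law with probability tending to zero.

*Proof of (6.2).* By total boundedness, it suffices to fix $\sigma\in\mathcal M$ and show that $D_n:=\operatorname{dist}(Q(\sigma),\mathcal C_n)\to0$. Taking $X=\sigma^r$ in (2.1) shows that $f(\sigma)\ge H(\omega_o)$, so $f(\sigma)$ is finite.

*Step 1: Bounding the overlaps.* Let $p^{(r)}$ be the edge law of $\sigma^r$. The mark of a letter of $\sigma^r$ means the mark at its center. Consider the edge laws on pairs of letters with equal marks whose two projections are both $p^{(r)}$. Let $q^{(r)}$ maximize $F$ among them. We claim that
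$$\limsup_{r\to\infty}F(q^{(r)})\le2f(\sigma)-H(\omega_o). \tag{6.3}$$

In the Markov process with edge law $q^{(r)}$, neighboring letters agree where their balls overlap. This process therefore has the form $(\zeta,\zeta')^r$. Here $\zeta$ and $\zeta'$ have the same marks, and each has the law of $\sigma$ on a ball of radius $r$. Lemma 1(a) gives $F(q^{(r)})\le F((\zeta,\zeta')^k)$ for $k\le r$.

Take a weak limit along a subsequence that attains the upper limit in (6.3). We obtain two copies $\sigma,\sigma'$ of our process with the same marks, such that $\limsup_r F(q^{(r)})\le f(\sigma,\sigma')$. By Lemma 1(b) and (2.1),
$$f(\sigma,\sigma')\le f(\sigma)+F(\sigma'^k\mid\sigma)\le f(\sigma)+F(\sigma^k)-H(\omega_o).$$
Letting $k\to\infty$ proves (6.3).

*Step 2: The second moment.* Fix $r$. By Lemma 2, there are edge laws attainable on $n$ vertices that converge to $p^{(r)}$. Fix a mark vector $\omega^*$ with the corresponding frequencies. Let $N$ count the labelings that have marks $\omega^*$ and this edge law.

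A pair of labelings has only polynomially many possible edge laws. Thus Lemma 2 and compactness give
$$\mathbb EN=e^{n[F(p^{(r)})-H(\omega_o)]+o(n)},\qquad \mathbb EN^2\le e^{n[F(q^{(r)})-H(\omega_o)]+o(n)}.$$
Since $F(p^{(r)})\ge f(\sigma)$, it follows from (6.3) that
$$\mathbb P(N>0)\ge\frac{(\mathbb EN)^2}{\mathbb EN^2}\ge e^{-\varepsilon_rn-o(n)},\qquad\text{where }0\le\varepsilon_r\to0.$$
On the event $N>0$, the central labels show that $D_n=o(1)$.

*Step 3: Concentration.* Switching two edges of one matching changes $D_n$ by $O(1/n)$. Azuma's inequality for random pairings [25, Theorem 2.19], applied to the $d$ matchings, gives
$$\mathbb P\big(|D_n-\mathbb E[D_n\mid\omega^*]|>u\mid\omega^*\big)\le2e^{-u^2n/C_d},$$
where $C_d$ does not depend on $r$. Comparing with Step 2, we get $\mathbb E[D_n\mid\omega^*]\le\sqrt{C_d\varepsilon_r}+o(1)$.

This conditional mean depends only on the mark frequencies, and changing one mark changes it by $O(d/n)$. The same bound therefore holds for $\mathbb ED_n$ with i.i.d. marks. Letting $r\to\infty$ proves (6.2).

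### 6.2 Regular graphs

Take $c=d$, so that all edges are open. The union of the $d$ matchings is simple with probability bounded away from zero. Conditioned on this event, it is contiguous to $G_{n,d}$ [15, 19]. This proves the statement for $G_{n,d}$ when $n$ is even.

In the configuration model, the Hausdorff distance to $\mathcal K_K(d,d)$ is concentrated around its mean, by the switching inequality of Step 3. The model is simple with probability bounded away from zero, so this mean tends to zero for even $n$. For even $d$, the configuration models on $n$ and $n+1$ vertices can be coupled to differ in $O(d)$ edges. This covers odd $n$, and conditioning on simplicity completes the first part.

### 6.3 Erdős–Rényi graphs

Adding a vertex if necessary, assume that $n$ is even. At an expected cost of $O_c(1)$ edge changes, replace $G(n,c/n)$ by the graph with an independent Poisson$(c/n)$ number of edges on each pair.

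Color the edges independently and uniformly with $d$ colors. Delete every edge that shares an endpoint with another edge of its color. On average, at most $c^2n/d$ edges are deleted. The color classes are now independent partial matchings, each uniform given its size.

The color classes of $G_{n,d,c}$ have the same two properties, so we can couple corresponding classes to be nested. Before deletion, the class sizes in both models have mean $cn/(2d)+O(1)$ and variance $O(n)$. Hence the two graphs differ in at most $2c^2n/d+o(n)$ edges on average. By Section 6.1,
$$\limsup_{n\to\infty}\mathbb E\,d_{\rm H}\big(\mathcal C_K(G(n,c/n)),\mathcal K_K(d,c)\big)\le\frac{4c^2}d.$$
Thus the sets $\mathcal K_K(d,c)$ form a Cauchy sequence in $d$, and the second part follows. $\square$

## 7 Proof of Proposition 1

Let $\mathcal X$ be the alphabet of $X$. A *belief field* is a process $b=(b_{g,j})$ of distributions on $\mathcal X^2$ with two properties:

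- $b_{g\tau_j,j}(y,z)=b_{g,j}(z,y)$;
- the first marginal $b_g^\circ$ of $b_{g,j}$ does not depend on $j$.

Put
$$B(b):=\mathbb E\Big[\frac12\sum_jH(b_{o,j})-(d-1)H(b_o^\circ)\Big].$$
The *mean* of $b$ is the edge law
$$p_j\big((w,y),(w',z)\big)=\mathbb E\big[\mathbf 1\{\omega_o=w,\ \omega_{\tau_j}=w'\}\,b_{o,j}(y,z)\big].$$
The conditional laws of $(X_g,X_{g\tau_j})$ given $\sigma$ form a belief field $b^*$ with $B(b^*)=F(X\mid\sigma)$ and $F(p)=F(\omega,X)$. By Lemma 3, $(\omega,b^*)$ is typical. It therefore suffices to show that every typical belief field $b^*$ with mean $p$ satisfies
$$B(b^*)\le F(p)-H(\omega_o). \tag{7.1}$$

*Step 1: An extremal belief field.* Both sides of (7.1) vary continuously when we mix $b^*$ with the uniform distribution. So we may assume that its entries are bounded away from zero. For $0<\eta<1$, put
$$B_\eta(b):=B(b)+\eta\,\mathbb E\sum_{j,y,z}\log b_{o,j}(y,z).$$
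The laws of typical belief fields with mean $p$ form a compact set, on which $B_\eta$ is upper semicontinuous. Let $b$ be a maximizer. Then $B(b)\ge B_\eta(b)\ge B_\eta(b^*)$, and $B_\eta(b^*)\to B(b^*)$ as $\eta\to0$.

It is thus enough to fix $\eta$ and prove (7.1) for $b$. The logarithms of the entries of $b$ are integrable. Below, implied constants may depend on $d$, $|\mathcal X|$ and $\eta$.

*Step 2: Quantization.* Let $\delta>0$ be small, and put $\theta=\delta^{1/4}$. Define, entry by entry,
$$W_g:=\lfloor\delta^{-1}\log b_g+\alpha\rfloor.$$
By averaging, we can choose $\alpha\in[0,1]$ so that every entry satisfies
$$\mathbb P\big(\operatorname{dist}(\delta^{-1}\log b_o+\alpha,\mathbb Z)\le4\theta\big)=O(\theta). \tag{7.2}$$
The process $W$ is discrete, because it is integer valued and integrable.

Let $\bar b=\mathbb E[b\mid\omega,W]$. Given $(\omega,W)$, each entry of $b$ lies in a known interval $[l,le^\delta)$. The corresponding entry of $\bar b$ lies in the same interval. In particular, $|b-\bar b|\le2\delta\bar b$.

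For $s\in[0,2]$, the field $\bar b+s(b-\bar b)$ is therefore a positive belief field with mean $p$. It is a factor of $(\omega,b)$, so it is typical. Put $\varphi(s)=B_\eta(\bar b+s(b-\bar b))$.

The integrand of $B_\eta$ is a linear combination of terms $\lambda\log\lambda$ and $\log\lambda$, where each $\lambda$ is a sum of entries. Hence $\varphi'''=O(\delta^3)$ on $[0,2]$. Moreover, $\varphi'(0)=0$ because $\mathbb E[b-\bar b\mid\omega,W]=0$, and $\varphi'(1)=0$ by maximality. It follows that $\varphi'=O(\delta^3)$ on $[0,1]$, and
$$B_\eta(b)\le B_\eta(\bar b)+O(\delta^3). \tag{7.3}$$

*Step 3: The remote past predicts $W$.* Let $\Pi$ be the remote past of $W$, defined before Lemma 4. Put $\hat b=\mathbb E[\bar b\mid\Pi]$. This is a belief field with mean $p$, and it is typical by Lemma 3.

Given $(\omega,W)$, let $\bar X$ be the Markov field with edge marginals $\bar b$. Lemma 4(a) gives
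$$B(\bar b)=F(\bar X\mid\omega,W)\le F(\bar X\mid\Pi)=B(\hat b).$$
On the other hand, maximality and (7.3) give $B_\eta(\hat b)\le B_\eta(\bar b)+O(\delta^3)$. Therefore
$$\sum_{j,y,z}\mathbb E\log\frac{\hat b_{o,j}(y,z)}{\bar b_{o,j}(y,z)}\le O(\delta^3).$$
Every summand is nonnegative, by Jensen's inequality.

Fix one entry and put $Y=\log(\bar b/\hat b)$. Since $\mathbb Ee^Y=1$, we have $\mathbb E[e^Y-1-Y]=O(\delta^3)$. The inequality $e^u-1-u\ge\frac13\min(u^2,|u|)$ then gives $\mathbb E|Y|=O(\delta^{3/2})$.

Suppose that $\delta^{-1}\log\bar b+\alpha$ is within $\theta$ of an integer. Then $\bar b$ is within $2l\theta\delta$ of an endpoint of $[l,le^\delta)$. By Markov's inequality, $b$ is within $4l\theta\delta$ of that endpoint with conditional probability at least $1/2$. In view of (7.2), our supposition has probability $O(\theta)$.

Now let $\widehat W=\lfloor\delta^{-1}\log\hat b_o+\alpha\rfloor$, which is $\Pi$-measurable. Since $W_o$ is also the quantization of $\bar b_o$, each entry satisfies
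$$\mathbb E|W_o-\widehat W|\le\frac{\mathbb E|Y|}\delta+\mathbb P(|Y|>\theta\delta)+O(\theta)=O(\delta^{1/4}).$$
An integer variable whose absolute mean tends to zero has entropy tending to zero. Hence
$$H(W_o\mid\Pi)\le H(W_o-\widehat W)\to0\qquad\text{as }\delta\to0. \tag{7.4}$$

*Step 4: Conclusion.* Apply Lemma 3(c), Lemma 1(c) and Lemma 4(b), in this order:
$$\begin{aligned}H(\omega_o)+B(\bar b)&\le f(\omega,W)+F(\bar X\mid\omega,W)\\&=f(\omega,W,\bar X)\\&\le f(\omega,\bar X)+H(W_o\mid\Pi).\end{aligned}$$
The process $(\omega,\bar X)$ has edge law $p$, so $f(\omega,\bar X)\le F(p)$. As $\delta\to0$, we have $B(\bar b)\to B(b)$. Together with (7.4), this proves (7.1) for $b$. $\square$

## 8 Proof of Corollary 1

Positivity of $\kappa_3^{\rm reg}$ follows from (1.1) and [5].

Let $c=1+\varepsilon$, and let $\mu<1$ solve $\mu e^{-\mu}=ce^{-c}$. Ding, Lubetzky and Peres [10] proved that the giant component is contiguous to the following model. Draw $\Lambda\sim N(c-\mu,1/n)$ and then $n$ independent Poisson$(\Lambda)$ variables. Keep those that are at least three, conditioned on having an even sum. Form the configuration model $G^*$ with these degrees. Finally, subdivide its edges at random and attach random trees.

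The last step does not affect the crossing number. With high probability, all other components have at most one cycle and are planar. It therefore suffices to estimate $\operatorname{cr}(G^*)$.

We have $c-\mu=2\varepsilon+O(\varepsilon^2)$. Thus, with high probability, $G^*$ has
$$N=\big(\tfrac43+O(\varepsilon)\big)\varepsilon^3n$$
vertices and maximum degree at most $\log n$. Its vertices of degree above three have total degree $O(\varepsilon)N$.

Delete those vertices, and one more if parity requires it. Pair the freed half-edges uniformly. This changes $O(\varepsilon)N$ edges and produces a cubic configuration model. By Theorem 3,
$$d_{\rm H}(\mathcal C_K(G^*),\mathcal K_K(3,3))\le O(\varepsilon)+o_{\mathbb P}(1).$$
Theorem 2 and the continuity of $\Psi_K$ now give
$$\Big|\frac{\operatorname{cr}(G^*)}{N^2}-\kappa_3^{\rm reg}\Big|\le O(K^{-1/2})+O_K(\varepsilon)+o_{\mathbb P}(1).$$
Let $n\to\infty$, then $\varepsilon\to0$, and then $K\to\infty$. $\square$

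## 9 Technical lemmas

The first two lemmas are standard [2, 7, 8]. We include short proofs in our setting.

**Lemma 1.** *Let $Y$ and $Z$ be discrete processes.*

*(a) $F(Y^r,Z^k)$ is nonincreasing in $r$ and in $k$.*

*(b) $f(Y,Z)=f(Y)+\inf_kF(Z^k\mid Y)\le f(Y)+H(Z_o\mid Y)$.*

*(c) If $Z$ is a tree-indexed Markov field given $Y$, then $f(Y,Z)=f(Y)+F(Z\mid Y)$.*

**Proof of Lemma 1.** Write $F(Z)=H(Z_o)-\frac12\sum_jI(Z_o;Z_{\tau_j})$. For a function $\phi$, let $Z'_g=(Z_g,(\phi(Z_{g\tau_j}))_j)$, and put $a_j=H(\phi(Z_{\tau_j})\mid Z_o)$. Then
$$H(Z'_o)\le H(Z_o)+\sum_ja_j,\qquad I(Z'_o;Z'_{\tau_j})\ge I(Z_o;Z_{\tau_j})+2a_j.$$
Hence $F(Z')\le F(Z)$. Increasing either radius by one is an operation of this kind, which proves (a).

By martingale convergence, $F(Y^r,Z^k)-F(Y^r)\to F(Z^k\mid Y)$ as $r\to\infty$. Together with (a) and $F(Z\mid Y)\le H(Z_o\mid Y)$, this gives (b).

If $Z$ is Markov and $\phi$ is the identity, both displayed inequalities are equalities, and $Z'$ is again Markov. Applying this conditionally on $Y$ gives $F(Z^k\mid Y)=F(Z\mid Y)$, which proves (c). $\square$

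**Lemma 2.** *Fix a finite alphabet whose letters carry marks. Let $p$ be an edge law attainable on $n$ vertices, with mark distribution $p_\omega$. Fix a mark vector with these frequencies. The expected number of labelings with these marks and edge law $p$ is*
$$\exp\big(n[F(p)-H(p_\omega)]+O(\log n)\big).$$
*Moreover, for even $n$, every edge law is within $O(1/n)$ of an attainable one.*

**Proof of Lemma 2.** Let $p^\circ$ be the vertex marginal. By Stirling's formula, there are $e^{n[H(p^\circ)-H(p_\omega)]+O(\log n)}$ labelings with the given marks and marginal. For each of them, $\pi_j$ produces $p_j$ with probability $e^{n[H(p_j)/2-H(p^\circ)]+O(\log n)}$. Multiplying gives the formula.

For the last statement, use each letter $a$ at least $\lfloor np^\circ(a)\rfloor$ times. In each matching, round the prescribed edge counts down and pair the $O(1)$ remaining vertices arbitrarily. $\square$

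**Lemma 3.** *The following statements hold.*

*(a) Typical laws form a closed set, and the marks of a typical process are i.i.d. with the prescribed law.*

*(b) Let $(\omega,Z)$ be typical, and let $U$ be an independent i.i.d. process with a compact alphabet. If $Z'$ is a compact-valued measurable equivariant function of $(\omega,Z,U)$, then $(\omega,Z')$ is typical.*

*(c) If $W$ is a discrete factor of a typical process, then $f(\omega,W)\ge H(\omega_o)$.*

**Proof of Lemma 3.** Closedness is immediate from the definition. With high probability, all but $o(n)$ balls of any fixed radius in the union of the matchings are trees. The law of large numbers then identifies the law of the marks. It also shows that adding independent i.i.d. labels preserves typicality.

If $Z'_o$ is an almost surely continuous function of $(\omega,Z,U)$, apply that function to the configuration seen from each vertex. The continuous mapping theorem shows that $(\omega,Z')$ is typical. Every measurable function is a limit in probability of such functions, so (b) follows from (a).

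If $(\omega,Z)$ is finite-valued and $F(\omega,Z)<H(\omega_o)$, then Lemma 2 and Markov's inequality show that it is not typical. Hence $F((\omega,W')^r)\ge H(\omega_o)$ for every finite truncation $W'$ of $W$. The entropies converge as the truncation is removed, which proves (c). $\square$

For the last lemma, let $W$ be a discrete process and $X$ a finite-valued one. Let $U_{g,j}$ be i.i.d. uniform on $[0,1]$, independent of $(\omega,W,X)$. Define heights by
$$h(o)=0,\qquad h(g\tau_j)-h(g)=U_{g,j}-U_{g\tau_j,j}.$$
The increments on different edges are independent, symmetric and bounded by one, and they have a density. Put
$$\mathcal F_u=\sigma\big(\omega,\,U,\,(W_g)_{h(g)<u}\big),\qquad\Pi=\bigcap_{u\in\mathbb R}\mathcal F_u.$$
We call $\Pi$ the *remote past* of $W$. Moving the root to a fixed vertex changes all heights by the same bounded amount, so $\Pi$ is translation invariant.

**Lemma 4.** *The following inequalities hold.*

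*(a) $F(X\mid\omega,W)\le F(X\mid\Pi)$.*

*(b) $f(\omega,X,W)\le f(\omega,X)+H(W_o\mid\Pi)$.*

**Proof of Lemma 4.**

*Proof of (a).* For a finite set $A\subset\Gamma$ and any $S\subset\Gamma$, put
$$\rho_A(S)=H(X_A\mid\omega,W_S),\qquad I_A=H(X_A\mid\Pi)-H(X_A\mid\omega,W).$$
We must show that $\frac12\sum_jI_{\{o,\tau_j\}}\ge(d-1)I_{\{o\}}$. We do so by splitting $I_A$ according to the direction from which the information arrives.

For a bounded function $a:\Gamma\to\mathbb R$, define
$$R_A(a)=\mathbb E\int_{\mathbb R}\big[\rho_A(\{h<u\})-\rho_A(\{h-a<u\})\big]\,du.$$
Since $\rho_A$ is bounded and monotone, the integral converges absolutely and is Lipschitz in $a$ for the supremum norm. By independence, $\mathbb E\rho_A(\{h<u\})=H(X_A\mid\mathcal F_u)$. This function of $u$ decreases from $H(X_A\mid\Pi)$ to $H(X_A\mid\omega,W)$. Hence, for every constant $s$,
$$R_A(a+s)=R_A(a)+sI_A. \tag{9.1}$$

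Let $T_j$ be the component of $\Gamma\setminus\{o\}$ containing $\tau_j$. Subtracting $\sum_ja_j\mathbf 1_{T_j}$ from $h$ only shifts the $d$ increments at $o$. Thus, up to an additive constant, $R_A(\sum_ja_j\mathbf 1_{T_j})$ is the convolution of a Lipschitz function on $\mathbb R^d$ with a probability density. It is therefore continuously differentiable.

By (9.1), $R_A$ is differentiable on the span of $1,\mathbf 1_{T_1},\dots,\mathbf 1_{T_d}$. When $\mathbf 1_S$ lies in this span, let $J_A(S)$ be the derivative at zero in the direction $\mathbf 1_S$. It has three properties.

- $J_A$ is additive in $S$, and $J_A(\Gamma)=I_A$.
- $J_A(S)$ is nonnegative and nondecreasing in $A$. Indeed, for $a\ge0$ the integrand is the conditional mutual information between $X_A$ and the newly revealed values of $W$.
- $J_{\{\tau_j\}}(T_j)=J_{\{o\}}(T_j^c)$. Indeed, translation by $\tau_j$ exchanges the two pairs, and adding a constant to $h$ does not affect the integral over $u$.

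It follows that
$$\begin{aligned}I_{\{o,\tau_j\}}&=J_{\{o,\tau_j\}}(T_j)+J_{\{o,\tau_j\}}(T_j^c)\\&\ge J_{\{\tau_j\}}(T_j)+J_{\{o\}}(T_j^c)=2\big(I_{\{o\}}-J_{\{o\}}(T_j)\big).\end{aligned}$$
Summing over $j$ and using $\sum_jJ_{\{o\}}(T_j)\le I_{\{o\}}$ proves (a).

*Proof of (b).* Fix integers $r\geq1$ and $L>r^2$. Define a process $P$ with values in $\{0,\dots,L-1\}$ as follows. Let $P_o$ be uniform and independent of everything else. Along each edge, add $r$ times the increment of $h$, rounded to the nearest integer, modulo $L$.

Then $P$ is a Markov process independent of $(\omega,X,W)$. By Lemma 1(c), adjoining it adds the finite number $F(P)$ to both $f(\omega,X,W)$ and $f(\omega,X)$.

Starting from $(\omega,X,P)$, adjoin the values of $W$ on $\{P=0\}$, then on $\{P=1\}$, and so on. Applying Lemma 1(b) at each stage and cancelling $F(P)$, we get
$$f(\omega,X,W)\le f(\omega,X)+\mathbb E\rho(\{g:P_g<P_o\}),\qquad\rho(S):=H(W_o\mid\omega,W_S).$$
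On the ball of radius $r$, the accumulated rounding error is at most $r/2$. Thus, if $P_o\ge r^2$, the set $\{g:P_g<P_o\}$ contains $S_r=\{g:|g|\le r,\ h(g)<-1\}$. The last expectation is therefore at most
$$\mathbb E\rho(S_r)+\frac{r^2}LH(W_o).$$
Let $L\to\infty$ and then $r\to\infty$. The bound tends to $H(W_o\mid\mathcal F_{-1})$, which is at most $H(W_o\mid\Pi)$. $\square$
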